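# Removing the poles of Hodge metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino and Fujisawa proved that the Hodge metric on the dual of a line bundle in the kernel of the Higgs field is semipositive with zero Lelong numbers. This metric usually has poles along the boundary divisor. We construct semipositive metrics without these divisorial poles. If the boundary is smooth, each such line bundle has a semipositive metric that is continuous outside an explicit set of codimension at least two, and determinants of Hodge bundles have continuous semipositive metrics. For determinants we also treat normal crossing boundaries, with a complete criterion on surfaces. No integral structure is needed.

## 1. Introduction

Let $X$ be a complex manifold and $D=\sum D_j$ a simple normal crossing divisor. Let $V$ be a polarized variation of real Hodge structure of weight $w$ on $X\setminus D$, with unipotent local monodromies $\exp N_j$. Write $(\mathcal V,F)$ for its canonical extension, $F^b$ for the smallest nonzero piece of $F$, and $(E,\theta)$ for the logarithmic Higgs bundle $\operatorname{Gr}_F\mathcal V$.

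Throughout, $L=M^\vee$, where $M\subset E$ is a line subbundle killed by $\theta$. Every quotient line bundle of $F^b$ has this form. If $F^b$ has rank one and $L=F^b$, we call $L$ a *Hodge line*. Passing to exterior powers shows that $\det F^p$ is a Hodge line for every variation and every $p$.

We describe a metric by its weight $\psi=-\log|e|^2$, where $e$ is a local frame. The metric is *semipositive* if $\psi$ is plurisubharmonic (psh). Its *poles* are the points where $\psi=-\infty$.

### Known results

**Theorem** (Fujino–Fujisawa [FF, Theorems 1.1 and 1.5]). *The Hodge metric defines a psh weight $\varphi$ on $L$ whose Lelong numbers all vanish.*

Brunebarbe [Br] extended this to tame harmonic bundles with trivial parabolic structure. Schnell and Yang [SY] proved the minimal extension property for Hodge modules. Fujino and Takayama [FT] obtained zero Lelong numbers for twisted direct images under weakly semistable Kähler morphisms.

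These results concern the Hodge or $L^2$ metric itself, which is usually unbounded. At a general point of $D_j=\{z_j=0\}$,
$$\varphi=-k_j\log(-\log|z_j|)+O(1)$$
for an integer $k_j\ge0$. Thus $\varphi=-\infty$ on the *polar divisor*
$$Z=\bigcup_{k_j>0}D_j .$$

Metrics without poles follow from semiampleness, when it holds. For integral variations on proper algebraic spaces, Bakker, Filipazzi, Mauri and Tsimerman [BFMT] proved that the Griffiths bundle is semiample. They also proved that a Hodge line is semiample if it is integrable and has torsion combinatorial monodromy. Hu, Liu and Shen [HLS] gave another proof. A general Hodge line is not even numerically semiample (Example 6.3).

### New results

Along the smooth locus of $D$, the monodromy weight filtration $W$, centred at $0$, induces a filtration of $E$ by subbundles. We shall see that $-k_j$ is the least $l$ with $M\subset W_lE$ along $D_j$. Let $\Sigma$ be the set of smooth points $x$ of $D$ such that $M_x\subset W_{-k_j-1}E_x$, where $x\in D_j$. It is an analytic subset of $X\setminus\operatorname{Sing}D$ of codimension at least two.

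**Theorem A.** *Let $\Omega$ be a relatively compact open subset of $X\setminus\operatorname{Sing}D$. For example, take $\Omega=X$ if $X$ is compact and $D$ is smooth. Then $L|_\Omega$ has a psh weight $\psi$ such that:*

1. *$\psi\ge\varphi$, so all Lelong numbers of $\psi$ vanish;*
2. *$\exp\psi$ is continuous, and the set of poles of $\psi$ is exactly $\Sigma\cap\Omega$;*
3. *$\psi=\varphi$ outside any prescribed neighbourhood of $Z$.*

This applies to every line bundle in the Fujino–Fujisawa theorem. In general $\Sigma$ cannot be made smaller (Example 6.1), and the statement fails across $\operatorname{Sing}D$ (Example 6.2). The next two theorems treat crossings.

**Theorem B.** *Let $X$ be compact and $L$ a Hodge line. Suppose that, for every $x\in D$, the operator $\prod_{D_j\ni x}N_j^{k_j}$ does not kill $L_x$. Then $L$ has a continuous semipositive metric. The hypothesis holds whenever the components of $Z$ are pairwise disjoint.*

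In particular, every $\det F^p$ has a continuous semipositive metric when $X$ is compact and $D$ is smooth.

For arbitrary crossings there is an obstruction. A *null cycle* consists of maps $g_i:C_i\to X$, $i\in\mathbb Z/r$, from smooth connected projective curves with $\deg g_i^*L=0$, and points $p_i,q_i\in C_i$ with $g_i(q_i)=g_{i+1}(p_{i+1})$. Each $g_i^*L$ has a flat metric, unique up to scale. Transporting a norm around the cycle by these metrics multiplies it by a positive number, the *holonomy*. This is the absolute value of the combinatorial monodromy of [BFMT].

**Theorem C.** *Let $X$ be compact and $L$ a Hodge line. Suppose that $Z$ is projective and that $L|_Z$ is numerically equivalent to a semiample $\mathbb Q$-line bundle. The following are equivalent.*

1. *$L$ has a continuous semipositive metric on $X$.*
2. *$L$ has a semipositive metric with locally bounded weights.*
3. *Every null cycle in $Z$ has holonomy $1$.*

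*The metric in (1) can be chosen smooth near $Z$ and on $X\setminus D$, hence smooth everywhere if $Z=D$.*

On surfaces the hypothesis on $Z$ is automatic.

**Corollary D.** *A Hodge line on a compact complex surface has a continuous semipositive metric if and only if its holonomy is $1$ around every cycle in the dual graph of the degree zero components of $Z$.*

These statements need no lattice and no condition on $L$ away from the boundary. They also cover complex variations: replace $V$ by $V\oplus\overline V$, choosing the weight so negative that $F^b$ is unchanged. To my knowledge all four are new. I do not obtain a complete criterion for arbitrary crossings in dimension at least three.

### Method

For Theorems A and B, we observe that $\exp(itN_j)F$ is again a polarized variation near $D_j$, even for very large $t$. We glue the resulting infinitely many Hodge metrics by taking a maximum. The rescaling in §4.1 is Schmid's [Sc]; see also [SS].

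For Theorem C, we trivialize $L$ near degree zero subvarieties by monodromy invariant flat sections. For integral variations this idea is due to Green, Griffiths and Robles and to [BFMT]; see also [HLS]. We use it to build local holomorphic retractions, and then glue in the manner of Richberg and of Demailly–Păun [DP]. A related extension problem for boundary Hodge norms was studied by Robles [Ro].

## 2. Preliminaries

Let $Q$ be the flat hermitian form given by the polarization, normalized so that $(-1)^{b-p}Q$ is positive on the $(p,w-p)$ component.

A *chart centred at $x$* is a unit polydisc with origin $x$ in which $D=\{z_1\cdots z_r=0\}$. Put $\tau_j=(2\pi i)^{-1}\log z_j$ and $y_j=\operatorname{Im}\tau_j$. Let $H$ be the space of multivalued flat complex sections. The sections $\exp(\sum\tau_jN_j)v$, for $v\in H$, trivialize $\mathcal V$. In this trivialization $F$ is a holomorphic filtration $\Psi(z)$ on the whole polydisc, and the flat hermitian form is
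$$Q\bigl(\exp(2i\textstyle\sum y_jN_j)\,\cdot\,,\,\cdot\,\bigr).$$
Each $N_j$ is a well-defined flat endomorphism of $\mathcal V$ on a neighbourhood of $D_j$.

We write $D_I$ for a connected component of $\bigcap_{i\in I}D_i$, and $D_I^\circ$ for its open stratum. Put $N_I=\sum_{i\in I}N_i$. We use the following standard facts.

**(H1)** On $X\setminus D$ the Hodge metric on $L$ is semipositive. For a Hodge line with frame $e$, its curvature in a direction $\xi$ is a positive constant times $|\theta_\xi e|^2/|e|^2$ [FF, Lemmas 2.8 and 2.9]. On the punctured disc, $|\theta|\le C|d\tau|/y$, with $C$ depending only on the rank [Sc, SS].

**(H2)** All combinations $N=\sum_{i\in I}c_iN_i$ with $c_i>0$ have the same weight filtration $W^I$. In a chart centred at $x\in D_I^\circ$, the pair $(W^I[-w],\Psi(0))$ is a mixed Hodge structure polarized by each such $N$, and each $N_i$ has type $(-1,-1)$. Along $D_I^\circ$ these form variations of mixed Hodge structure. The primitive part of $\operatorname{Gr}^{W^I}_k$ is a variation polarized by a constant multiple of $Q(\cdot,N_I^k\cdot)$ [Sc, CK, CKS].

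**(H3)** For $I\subset J$, the filtration $W^J$ induces on $\operatorname{Gr}_k^{W^I}$ the weight filtration, centred at $k$, of any $\sum_{j\in J\setminus I}c_jN_j$ with all $c_j>0$ [CK, Theorem 3.3].

**(H4)** If $(W,F)$ is split over $\mathbb R$ and polarized by $N$, then $\exp(iN)F$ is a polarized pure Hodge structure [CKS, Lemma 3.12].

**(H5)** For a Hodge line on a projective manifold of dimension $d$, the integral over $X\setminus D$ of the $d$-th power of its Chern form equals $L^d$ [CKS, §5; Ko, §5].

We denote Deligne's bigrading of a limit mixed Hodge structure by $H^{p,q}$.

**Lemma 2.1.** *Let $L$ be a Hodge line with local frame $e$.*

*(a) At $x\in D_I^\circ$ we have $e\in H^{b,w-b+k}$ for some $k=k(x)\ge0$. The space*
$$\ell_x=\bigoplus_{p}\bigoplus_{q\le w-b}H^{p,q}$$
*is the line $H^{b-k,w-b}$. It is spanned by $N_I^ke$ and killed by every $N_i$, $i\in I$. Moreover $Q(e,N_I^ke)\ne0$.*

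*(b) The integer $k$ is constant on $D_I^\circ$. At every point of the closure $D_I$,*
$$N_I^ke\neq0,\qquad N_I^{k+1}e=0,\qquad e\in W^I_k\setminus W^I_{k-1}.$$

*Proof.* (a) The line $F^b$ is a single summand of the bigrading. Since $F^{b+1}=0$, its image in $\operatorname{Gr}^W$ is not in the image of $N_I$, so it is primitive. Hence $k\ge0$ and $Q(e,N_I^ke)\ne0$. The space $\operatorname{Gr}_F^p$ vanishes for $p<w-b$ and is a line for $p=w-b$. By Hodge symmetry $\ell_x$ is a line. The remaining claims follow by comparing types.

(b) At every point of $D_I$, strictness of morphisms of mixed Hodge structures gives
$$N_I^lF^b=F^{b-l}\cap\operatorname{im}N_I^l .$$
The dimension of the left side is lower semicontinuous on $D_I$, and that of the right side is upper semicontinuous. So it is constant. This proves the statements about $k$ and the powers of $N_I$. By continuity $e\in W_k^I$.

Finally, $W^I_{k-1}\subset\ker N_I^k+\operatorname{im}N_I$. Because $e$ spans a whole summand of the bigrading, it lies in a sum of two mixed Hodge substructures only if it lies in one of them. Here it lies in neither. ∎

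We call $|e|^2=|Q(e,N_I^ke)|$ the *limit metric* on $L|_{D_I^\circ}$, and write $\omega_I\ge0$ for its Chern form.

Let $g:S\to X$ be a map from a projective manifold of dimension $d$ that sends the complement $S^\circ$ of a normal crossing divisor into $D_I^\circ$. By Lemma 2.1(b), $g^*L$ is a subbundle of $g^*\operatorname{Gr}_k^{W^I}\mathcal V$, whose connection has nilpotent residues. Thus $g^*L$ is the Hodge line of the pulled back primitive variation, and (H5) gives
$$(g^*L)^d=\int_{S^\circ}g^*\omega_I^d. \tag{2.1}$$

## 3. Shifted variations and their envelope

### 3.1 Shifting the Hodge filtration

For $t=(t_j)$, put $F_t=\exp(i\sum t_jN_j)F$. In a chart, call $t$ *allowed* at a point if $0\le t_j\le y_j^3$ for all $j$. Write $s_j=y_j+t_j$.

**Lemma 3.1.** *There is $y_0\geq 2$, depending only on the Hodge numbers, with the following property. If all $y_j\ge y_0$ and $t$ is allowed, then $F_t$ is a polarized Hodge structure.*

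*Proof.* First consider the unit punctured disc. All constants will depend only on the Hodge numbers.

The operator $\exp(itN)$ preserves the first bilinear relation. It suffices to show that $Q$ stays nondegenerate on each $F_t^p$ as $t$ increases from $0$. Indeed, the spaces $F_t^p\cap(F_t^{p+1})^\perp$ then vary continuously and keep their signs. Passing to exterior powers, we need only treat $F^b$ when it has rank one.

Let $e(z)\in H$ be a frame of $F^b$ and $\varphi$ its Hodge weight. By (H1),
$$0\le dd^c\varphi\le C\,dd^c(-\log y).$$
Neither current has an atom at the origin. So the Green potential of $dd^c\varphi$ on the disc $\{y>1\}$ lies between $-C\log y$ and $0$. Multiplying $e$ by a holomorphic unit, we may assume that $\varphi$ equals this potential. Then $1\le|e|^2\le y^C$.

Let $\|\cdot\|$ be the Hodge norm on $H$ at $\tau=i$. By (H1), for $|\operatorname{Re}\tau|\le1$ and $y\ge1$, the Hodge norm at $\tau$ differs from it by a factor at most $Cy^C$. Comparing $\tau=i$ with $\tau=i+1$ bounds the monodromy, so $\|N\|\le C$. It follows that $\|e(z)\|\le C$ on the circle $y=2$. The maximum principle and the Schwarz lemma give
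$$\|e(z)\|\le C,\qquad\|e(z)-e(0)\|\le C|z|\qquad(y\ge2).$$

Put $z'=z\exp(-2\pi t)$, so that $y(z')=s$. Then
$$Q(\exp(2isN)e(z'),e(z'))=|e|^2(z')\ge1 .$$
Consequently
$$Q(\exp(2isN)e(z),e(z))\ge1-Cs^C|z|.$$
This is positive if $s\le y+y^3$ and $y$ is large.

In several variables, shift in one variable at a time. After a shift in $z_1$, we still have a polarized variation on the full punctured disc in each remaining boundary variable. So the same $y_0$ works at every step. ∎

The operator $\exp(i\sum t_jN_j)$ is flat. For fixed $t$, the filtration $F_t$ is therefore a variation of Hodge structure near any point as in the lemma, and this operator identifies its Higgs bundle with $(E,\theta)$. By (H1), its Hodge metric defines a **smooth psh weight $\varphi_t$ on $L$** near that point. This weight does not depend on coordinates, and $\varphi_0=\varphi$.

### 3.2 The envelope

Let $\Omega$ be as in Theorem A, or let $\Omega=X$ in Theorem B. A *small chart* is a relatively compact concentric polydisc in a chart, on which all $y_j\ge y_0$. There we put
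$$\gamma_t=\varphi_t+\sum_jk_j\log s_j .$$
In §4 we show that each point of $\overline\Omega$ is the centre of a small chart with the following property.

**(∗)** *If $t$ is allowed and $t'$ is obtained by decreasing its $j$-th entry to some $t'_j\geq 0$, then*
$$\gamma_t\le\gamma_{t'}+C(y_j+t_j')^{-1/2}.$$

Assume this, and cover $\overline\Omega$ by finitely many such charts. Let $\rho_j=-(2\pi)^{-1}\log\|\sigma_j\|>0$, where $\sigma_j$ is the section defining $D_j$ and the norm is smooth. In a chart meeting $D_j$ we have $\rho_j=y_j+O(1)$.

Fix a large integer $n_0$. The *levels* are $0,n_0,n_0+1,\dots$, and $n^-$ denotes the predecessor of a nonzero level $n$. Put $t(0)=0$ and $t(n)=4^n$ otherwise.

Let $\nu$ assign a level $\nu_j$ to each component of $Z$ meeting $\overline\Omega$, and level $0$ to all other components of $D$. Call $\nu$ *admissible at $x$* if
$$\rho_j(x)\ge2^{\nu_j}\quad\text{whenever }\nu_j\ne0 .$$
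For large $n_0$ the following holds. If $\nu$ is admissible at a point of one of our charts, then each $D_j$ with $\nu_j\neq0$ is a coordinate hyperplane there, and $t(\nu)$ is allowed.

Suppose that $\nu$ is admissible at $x$, that $\nu_j=n\ne0$, and that $\rho_j(x)\le2^{n+1}$. Let $\nu'$ be obtained by replacing $\nu_j$ with $n^-$. Then, at $x$,
$$\varphi_{t(\nu)}\le\varphi_{t(\nu')}-k_j\log4+C_12^{-n}, \tag{3.1}$$
with $C_1>0$ independent of $x$ and $\nu$. For $n>n_0$ this follows from (∗) and
$$\log\frac{y_j+4^n}{y_j+4^{n-1}}=\log4+O(2^{-n}).$$
For $n=n_0$ it follows from (∗) after enlarging $C_1$.

Define $c_j(0)=0$ and $c_j(n)=c_j(n^-)+k_j\log4-C_12^{-n}$. There are constants $\beta_j$ with
$$c_j(n)=k_j\log t(n)+\beta_j+C_12^{-n}\qquad(n\ge n_0).$$
For $x\in\Omega\setminus D$, set
$$\psi(x)=\max_{\nu\text{ admissible at }x}\Bigl(\varphi_{t(\nu)}(x)+\sum_jc_j(\nu_j)\Bigr). \tag{3.2}$$
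Then $\psi\ge\varphi$, with equality where only $\nu=0$ is admissible. For large $n_0$, equality therefore holds outside any prescribed neighbourhood of $Z$.

**Lemma 3.2.** *(a) Let $x_0\in\Omega$. For $x$ near $x_0$, and for each $j$ with $x_0\notin D_j$, we may restrict $\nu_j$ in (3.2) to a fixed finite set of levels, all admissible near $x_0$. In particular, $\psi$ is continuous and psh on $\Omega\setminus D$.*

*(b) In a chart, the term indexed by $\nu$ equals $\gamma_{t(\nu)}+\sum_{k_j>0}u_j(\nu_j,x)$, where*
$$u_j(n,x)=c_j(n)-k_j\log(y_j+t(n)).$$
*As $y_j\to\infty$, the maximum of $u_j(n,x)$ over admissible $n$ tends to $\beta_j$.*

*Proof.* (a) Use the level $0$ and the levels $n$ with $\frac32\,2^n\le\rho_j(x_0)$. These are admissible near $x_0$. If $\rho_j(x)<\frac43\rho_j(x_0)$, every other admissible level satisfies $\rho_j(x)<2^{n+1}$. By (3.1), lowering such a level does not decrease the corresponding term.

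(b) The formula is immediate from the definitions. For $n\neq0$,
$$u_j(n,x)=\beta_j+C_12^{-n}-k_j\log(1+y_j4^{-n}).$$
This is at most $\beta_j+C_12^{-n}$. For each fixed level, $u_j(n,x)\to-\infty$ because $k_j>0$. So the upper limit of the maximum is at most $\beta_j$. For the largest admissible $n$ we have $y_j=O(2^n)$, and that term tends to $\beta_j$. ∎

It remains to prove (∗) and to find the limits of $\psi$ along $D$.

## 4. Proofs of Theorems A and B

### 4.1 Theorem A

Use coordinates $(z,\zeta)$ with $D=\{z=0\}$, and put $F_\zeta=\Psi(0,\zeta)$. Deligne's bigrading gives a splitting $H=\bigoplus H_l$ of $W$ that is compatible with $F_\zeta$ and smooth in $\zeta$. Use it to identify $H$ with $\operatorname{Gr}^WH$.

Let $Q_{\rm gr}$ be the form induced by $Q$ that pairs $\operatorname{Gr}_l^W$ with $\operatorname{Gr}_{-l}^W$, and put
$$Q_\infty=Q_{\rm gr}(\exp(2iN)\,\cdot\,,\,\cdot\,).$$
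By (H4), the form $(-1)^{b-p}Q_\infty$ is positive on the $Q_\infty$-orthogonal complement of $F_\zeta^{p+1}$ in $F_\zeta^p$. This defines a norm $\|\cdot\|_\infty$ on $\operatorname{Gr}_{F_\zeta}H$.

*Different weights are orthogonal for this norm.* To see this, choose orthogonal bases of the Hodge components of the primitive spaces. The strings $\langle v,Nv,N^2v,\dots\rangle$ generated by the basis vectors are mutually $Q_\infty$-orthogonal, and they split $F_\zeta$. Within a string the vectors have distinct Hodge indices. So the classes of the $N^cv$ form an orthogonal basis of $\operatorname{Gr}_{F_\zeta}H$, and each has a single weight.

Let $m$ be a frame of $M$. Let $\mu_l(\zeta)$ be the squared norm of the weight $l$ component of $m(0,\zeta)$. We claim that, on a small chart and for allowed $t$,
$$\varphi_t=\log\sum_ls^l\mu_l(\zeta)+O(s^{-1/2}). \tag{4.1}$$

Let $\delta_s$ act on $H_l$ by $s^{l/2}$. For $u\in H_l$ and $v\in H_{l'}$,
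$$Q(\exp(2isN)\delta_s^{-1}u,\delta_s^{-1}v)=\sum_c\frac{(2i)^c}{c!}\,s^{c-(l+l')/2}\,Q(N^cu,v).$$
The terms with $2c>l+l'$ vanish. Hence this expression is $Q_\infty(u,v)+O(s^{-1/2})$.

Write $\Psi(z,\zeta)=A(z,\zeta)F_\zeta$ with $A=1+O(z)$ holomorphic. Then $\delta_sA\delta_s^{-1}=1+O(s^C|z|)$, and $s^C|z|=O(s^{-1})$ for allowed $t$. Thus pulling back by
$$\exp((\tau+it)N)\,A\,\delta_s^{-1}$$
turns $F_t$ into $F_\zeta$ and $Q$ into $Q_\infty+O(s^{-1/2})$. The shifted Hodge norm of $m$ is therefore
$$(1+O(s^{-1/2}))\,\|\delta_sA^{-1}m(z,\zeta)\|_\infty .$$
Since $m(0,\zeta)\neq0$, replacing $A^{-1}m(z,\zeta)$ by $m(0,\zeta)$ causes a relative error $O(s^C|z|)$. Orthogonality now gives (4.1).

Taking $t=0$ shows that $-k$ is the largest $l$ with $\mu_l\not\equiv0$, where $k=k_j$. Here $k\ge0$ because $\varphi$ is bounded above. Also $\Sigma=\{z=0,\ \mu_{-k}=0\}$. Put
$$R(s,\zeta)=\log\sum_{l\le-k}s^{l+k}\mu_l(\zeta).$$
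Then $\gamma_t=R(s,\zeta)+O(s^{-1/2})$. Since $R$ is nonincreasing in $s$, property (∗) holds.

Moreover,
$$\log\mu_{-k}(\zeta)\le R(s,\zeta)\le R(y,\zeta).$$
As $(z,\zeta)\to(0,\zeta_0)$, both bounds tend to $\log\mu_{-k}(\zeta_0)\in[-\infty,\infty)$. If $k>0$, Lemma 3.2(b) gives
$$\psi(z,\zeta)\longrightarrow\log\mu_{-k}(\zeta_0)+\beta_j .$$
If $k=0$, then $\psi=\varphi$ in the chart, and the same limit holds without $\beta_j$.

So $\exp\psi$ extends continuously and vanishes exactly on $\Sigma$. Being locally bounded above, $\psi$ extends across $D$ as a psh weight. ∎

### 4.2 Theorem B

Take a chart centred at $x\in D_I^\circ$ and a frame $e(z)\in H$ of $L$. In multi-index notation,
$$\exp(-\varphi_t)=\sum_\alpha s^\alpha p_\alpha(z),\qquad p_\alpha=\frac{Q((2iN)^\alpha e,e)}{\alpha!}.$$
The sum is finite, and the $p_\alpha$ are real analytic on the polydisc. At a general point of $D_j$, this formula shows that $k_j$ is the integer of Lemma 2.1 for $D_j$.

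By Lemma 2.1(b), $p_\alpha$ vanishes on $D_j$ when $\alpha_j>k_j$. So $|p_\alpha|\le C\prod_{\alpha_j>k_j}|z_j|$. Put $\mathbf k=(k_j)_{j\in I}$ and
$$G_t=\exp(-\gamma_t)=\sum_\alpha s^{\alpha-\mathbf k}p_\alpha .$$
For allowed $t$ we obtain
$$|s^{\alpha-\mathbf k}p_\alpha|\le C\prod_{j:\ \alpha_j\ne k_j}s_j^{-1}. \tag{4.2}$$

At $x$ we have $N_j^{k_j+1}e=0$ for all $j\in I$. Hence $N_I^{|\mathbf k|+1}e=0$, and $N_I^{|\mathbf k|}e$ is a positive multiple of $N^{\mathbf k}e$. The latter is nonzero by hypothesis. Thus $k(x)=|\mathbf k|$, and Lemma 2.1(a) gives $p_{\mathbf k}(0)\ne0$.

By (4.2), on a sufficiently small chart all the $G_t$ lie between two positive constants. The terms of $G_t$ that depend on $t_j$ are $O(s_j^{-1})$. This proves (∗).

Now let $x_0$ be any point of $D$ in one of the chosen charts, and put $K=\{j:z_j(x_0)=0\}$. As we approach $x_0$, every term of $G_t$ with $\alpha_j\ne k_j$ for some $j\in K$ tends to zero, uniformly in allowed $t$. The sum of the other terms is independent of $t_j$ for $j\in K$. For fixed values of the remaining $t_j$, it is continuous at $x_0$.

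Apply Lemma 3.2(a) to the indices outside $K$ and Lemma 3.2(b) to those in $K$. We find that $\psi$ has a finite limit at $x_0$. Hence it extends to a continuous psh weight on $X$.

If at most one component of $Z$ passes through each point, the hypothesis follows from Lemma 2.1(b). ∎

**Remark 4.1.** At a point outside $Z$ we have $\mathbf k=0$, so the hypothesis of Theorem B holds there. Taking $t=0$ in (4.2) shows that the Hodge weight of any Hodge line is finite and continuous on $X\setminus Z$.

## 5. Proof of Theorem C

Clearly (1) implies (2). A bounded psh weight is flat on each curve of degree zero, so (2) implies (3). Assume (3) from now on.

By Stein factorization, there is a surjection $f:Z\to Y$ with connected fibres $\Lambda_y$, where $Y$ is projective and reduced, and $L|_Z\equiv f^*A$ for an ample $\mathbb Q$-line bundle $A$.

### 5.1 Flat metrics near the fibres

For each $x$ choose a nonzero $a_x\in\ell_x$. By Lemma 2.1(a), it extends to a single-valued flat section near $x$, and $Q(\cdot,a_x)$ is a holomorphic trivialization of $L$ there.

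**Lemma 5.1.** *Let $g:\Delta\to X$ be a holomorphic disc with $g(0)=x$, $g(\Delta^*)\subset D_I^\circ$ and $g^*\omega_I=0$. For small $u$, the section $a_x$ spans $\ell_{g(u)}$. Near $0$, the pulled back limit metric of $D_I^\circ$ is a constant multiple of $|Q(\cdot,a_x)|^2$.*

*Proof.* Let $k$ be the integer of $D_I^\circ$. First work in a chart centred at a point $g(u)$ with $u\ne0$, and let $e'$ be the derivative of a frame $e$ along $g$. By horizontality and (H1), for some scalar $c$,
$$e'-ce\in F^{b-1}\cap W^I_{k-1}=\bigoplus_{q\le w-b+k}H^{b-1,q}.$$
Applying $N_I^k$ sends this vector into $\bigoplus_{q\le w-b}H^{b-1-k,q}$, which is zero by Lemma 2.1(a). Hence
$$g^*L\subset g^*\operatorname{Gr}_k^{W^I}\mathcal V
\qquad\text{and}\qquad
N_I^kg^*L\subset g^*\bigcap_{i\in I}\ker N_i$$
are preserved by the connection over $\Delta^*$. By Lemma 2.1(b), both are line subbundles over all of $\Delta$. The residues at $0$ are nilpotent, so they kill both lines.

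Let $x\in D_J^\circ$. The residues are constant multiples of $N'=\sum_{j\in J\setminus I}n_jN_j$, where $n_j=\operatorname{ord}_0g^*z_j>0$. By (H3), the kernel of $N'$ on $\operatorname{Gr}_k^{W^I}$ lies in the image of $W_k^J$. Thus $e(x)\in W_k^J+W^I_{k-1}$.

Both summands are mixed Hodge substructures, and $e(x)\notin W^I_{k-1}$. As in Lemma 2.1, it follows that $e(x)\in W^J_k$. So the nonzero vector $N_I^ke(x)$ has second Hodge index at most $w-b$, and spans $\ell_x$.

The line bundle $N_I^kg^*L$ therefore has a flat frame with value $a_x$ at $0$. For a connection with nilpotent residue, a holomorphic flat section is determined by its value at $0$. So this frame is $g^*a_x$, which proves the first claim.

Choose $e$ with $N_I^ke=a_x$ along the disc. The function $Q(e,a_x)=Q(e,N_I^ke)$ is holomorphic, and it has constant argument by (H2). It is thus constant, and $e$ has constant length in both metrics. ∎

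Let $\mathcal G$ be the sheaf whose sections over an open set $U\subset X$ are the flat hermitian forms on $V_{\mathbb C}|_{U\setminus D}$. It is locally constant on each stratum, and the rank and signature of a section are locally constant. A semipositive section of rank one is locally $|Q(\cdot,a)|^2$. Here $a$ is an eigenvector of the unipotent local monodromies, hence invariant.

**Lemma 5.2.** *For each $y\in Y$ there is a section $q_y$ of $\mathcal G$, on a neighbourhood of $\Lambda_y$ in $X$, whose germ at every $x\in\Lambda_y$ is a positive multiple of $|Q(\cdot,a_x)|^2$. It defines a pluriharmonic weight $\lambda_y$ on $L$ near $\Lambda_y$.*

*Proof.* Put $\Lambda=\Lambda_y$. By (2.1), $\omega_I$ vanishes on every algebraic curve in $\Lambda\cap D_I^\circ$. It therefore vanishes on the smooth locus of every subvariety of this set, and hence on every holomorphic disc in it.

Fix $x\in\Lambda$. The set of nearby $x'\in\Lambda$ at which $a_x$ does not span $\ell_{x'}$ is a finite union of differences of analytic sets, since $\ell_{x'}=N_I^kL_{x'}$ on each stratum. If it accumulated at $x$, it would contain a punctured disc centred at $x$. This contradicts Lemma 5.1. So $a_x$ spans $\ell_{x'}$ for all $x'\in\Lambda$ near $x$.

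Any two points of $\Lambda$ are joined by a chain of curves. By (3), transport along such chains defines a norm $\|\cdot\|$ on $L|_\Lambda$. On a resolution of a component of $\Lambda$, the bundle $L$ is numerically trivial and so has a smooth flat metric. Up to scale, this metric must be the pullback of $\|\cdot\|$. In particular $\|\cdot\|$ is continuous.

Scale $a_x$ so that $|Q(e,a_x)|=\|e\|$ at $x$. By Lemma 5.1, the limit metric on any curve in $\Lambda$ is its flat metric, and $|Q(e,a_x)|/\|e\|$ is locally constant along the curve near $x$. This ratio has zero differential on the resolutions, so it equals $1$ on $\Lambda$ near $x$.

The germs $|Q(\cdot,a_x)|^2$ thus form a section of $\mathcal G$ over the compact set $\Lambda$. Such a section extends to a neighbourhood. ∎

### 5.2 Local retractions

Let $Y_1\subset Y$ be an irreducible closed subvariety of dimension $d$. Resolve a multisection of $f$ over $Y_1$. This gives a projective manifold $S$ and a map $g:S\to Z$ such that $h=fg:S\to Y_1$ is generically finite and surjective.

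We may assume that (2.1) applies to $g$. Since $(g^*L)^d>0$, the form $g^*\omega_I$ is positive somewhere. By (H1), its degeneracy locus is the algebraic set where a Higgs map fails to be injective. Choose a smooth dense Zariski open set $T\subset Y_1$ such that:

- $h$ is finite étale over $T$;
- $g(h^{-1}T)\subset D_I^\circ$, and $g^*\omega_I>0$ on $h^{-1}T$;
- the constructible sheaf $f_*(\mathcal G|_Z)$ is locally constant on $T$ (see [Di, §4.1]).

These conditions persist when $T$ is made smaller.

**Lemma 5.3.** *For $y\in T$, there are a neighbourhood $U$ of $\Lambda_y$ in $X$ and a holomorphic map $r_y:U\to T$ that agrees with $f$ on $U\cap f^{-1}(Y_1)$.*

*Proof.* The case $d=0$ is trivial. Take a small ball $B\subset T$ around $y$. A branch of $h^{-1}$ gives a section $\sigma:B\to D_I^\circ$ of $f$, with image in one chart.

By proper base change, restriction from $H^0(f^{-1}B,\mathcal G)$ to $H^0(\Lambda_{y'},\mathcal G)$ is bijective for each $y'\in B$. So $q_{y'}$ extends over the connected set $f^{-1}B$, and then to a neighbourhood of $\Lambda_y$ in $X$. It remains semipositive of rank one.

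On $L$, the ratio $q_{y'}/q_y$ is locally the squared modulus of a holomorphic function. By the maximum principle it is constant on $\Lambda_y$. Evaluating at $\sigma(y)$ shows that this constant is nonzero for $y'$ near $y$.

The local holomorphic functions are then locally constant on $\Lambda_y$. Normalize them to equal $1$ there. They glue to a holomorphic function $u_{y'}$ on a neighbourhood of $\Lambda_y$ in $X$.

Put
$$K(y'',y')=Q\bigl(e(\sigma(y'')),N_I^ke(\sigma(y'))\bigr).$$
This is holomorphic in $y''$ and antiholomorphic in $y'$. The function $u_{y'}\circ\sigma$ is a constant multiple of $K(\cdot,y')/K(\cdot,y)$.

Suppose a tangent vector $\xi$ at $y$ kills every $d(u_{y'}\circ\sigma)$. Then $\partial_\xi\log K(y,y')$ is independent of $y'$. Differentiating in $\overline{y'}$ gives $\sigma^*\omega_I(\xi,\bar\xi)=0$, so $\xi=0$.

Hence $d$ of the functions $u_{y'}$ form a map $u$ such that $u\circ\sigma$ is a coordinate system at $y$. The map $u$ is constant on each nearby fibre of $f$, since these are compact and connected. Take $r_y=(u\circ\sigma)^{-1}\circ u$, shrinking its domain if necessary. ∎

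Any two continuous psh weights on $L|_{\Lambda_y}$ differ by a constant, because both are flat on every curve. We use this fact in the next lemma.

**Lemma 5.4.** *There is a continuous weight $\eta$ on $L|_{f^{-1}T}$ with these properties.*

*(a) Near each $\Lambda_y$ it has the form $\lambda_y+\chi_y\circ f$, with $\chi_y$ smooth and strictly psh near $y$ in $T$.*

*(b) If $\psi'$ is a smooth psh weight near $f^{-1}(Y_1\setminus T)$, then $\eta-\psi'$ is constant on the nearby fibres $\Lambda_y$, and tends to $-\infty$ as $y$ approaches $Y_1\setminus T$.*

*Proof.* For suitable $m\gg0$, the sections of $A^m|_{Y_1}$ vanishing on $Y_1\setminus T$ embed $T$. They define a weight on $A|_{Y_1}$ that is smooth and strictly psh on $T$ and tends to $-\infty$ along its complement. Add to its pullback a flat weight on the numerically trivial $\mathbb Q$-line bundle $g^*L-h^*A$. This gives a weight $\widetilde\eta$ on $g^*L$.

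For $y\in T$ and $p\in h^{-1}(y)$, exactly one weight $\lambda_y+c$ on $\Lambda_y$ agrees with $\widetilde\eta$ at $p$. Define $\eta$ on $\Lambda_y$ as the average of these weights over $p$.

Then $\chi_y$ is the average of $\widetilde\eta-g^*\lambda_y$ over the local branches of $h^{-1}$, which proves (a). Likewise, $\eta-\psi'$ is the average of $\widetilde\eta-g^*\psi'$, which proves (b). ∎

### 5.3 Gluing

We use the following form of Richberg's construction. Let $K\subset X$ be compact, with a finite cover by relatively open sets $O_i$. Let $\psi_i$ be a smooth psh weight on a neighbourhood of $\overline O_i$ in $X$. Suppose that every $x\in\partial O_i$ lies in some $O_j$ with $\psi_j(x)>\psi_i(x)$. Then $L$ has a smooth psh weight near $K$.

Indeed, choose open sets $U_i\subset X$, relatively compact in the domains of the $\psi_i$, with $U_i\cap K=O_i$ and $\overline U_i\cap K=\overline O_i$. By compactness, the strict inequalities persist on $\partial U_i$ near $K$, with a uniform margin. Now take the regularized maximum [De, I.5.18–5.19].

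We prove by Noetherian induction that, *for every closed algebraic subset $Y'\subset Y$, the bundle $L$ has a smooth psh weight on a neighbourhood of $f^{-1}(Y')$ in $X$.* The empty case is trivial.

Choose an irreducible component $Y_1$ of $Y'$. Take $T\subset Y_1$ as in §5.2, disjoint from the other components, and put $Y''=Y'\setminus T$. By induction there is a smooth psh weight $\psi'$ near $f^{-1}(\overline O)$, for some open neighbourhood $O$ of $Y''$ in $Y'$. Subtract a constant so that $\psi'<\eta$ over $\partial O$.

By Lemma 5.4(b), the set
$$T_0=\{y\in T:\ y\notin O,\text{ or }\psi'\le\eta\text{ on }\Lambda_y\}$$
is compact. For $y\in T_0$, take a sufficiently small coordinate ball $B_y=\{|v|<1\}\Subset T$ centred at $y$. For small $\varepsilon_y>0$, the weight
$$\psi_y=\lambda_y+\bigl(\chi_y+\varepsilon_y(\tfrac12-|v|^2)\bigr)\circ r_y$$
is smooth and psh near $f^{-1}(\overline B_y)$ in $X$. It exceeds $\eta$ over $\{|v|^2<\frac12\}$, and it is less than $\eta$ over $\partial B_y$.

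Choose finitely many $y$ such that the smaller balls cover $T_0$. Cover $K=f^{-1}(Y')$ by $f^{-1}O$ and the corresponding sets $f^{-1}B_y$. The boundaries of these sets lie over $T$, and each weight is less than $\eta$ on the boundary of its own set. At every point over $T$, one of the weights exceeds $\eta$. So Richberg's construction applies, and the induction is complete.

Taking $Y'=Y$, we get a smooth psh weight $\psi_Z$ near the closure of a neighbourhood $U$ of $Z$. By Remark 4.1, there is a constant $c$ with $\psi_Z-c<\varphi-1$ on $\partial U$. Also $\varphi\to-\infty$ along $Z$, by upper semicontinuity.

Take a regularized maximum of $\varphi$ and $\psi_Z-c$ on $U$, and extend it by $\varphi$. The result is a continuous psh weight on $X$, smooth near $Z$ and on $X\setminus D$. ∎

*Proof of Corollary D.* The curve $Z$ is projective. By [FF], the degree $d_j$ of $L$ on each component is nonnegative. Choose on that component a smooth point $p_j$ of $Z$. Then $L|_Z\equiv\sum d_jp_j$.

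This divisor is semiample. For $d_j>0$ and $m\gg0$, there is a rational function on the $j$-th component that vanishes at the nodes and whose only pole is $p_j$, of order $md_j$. Extend it by zero. These functions and the constant $1$ generate $\mathcal O_Z(m\sum d_jp_j)$.

Finally, the holonomy of a null cycle in $Z$ is that of the loop it traces in the dual graph. Apply Theorem C. ∎

## 6. Examples

**Example 6.1 (the set $\Sigma$ is unavoidable).** Let $(\overline S,B)$ be the toroidal compactification of a noncompact quotient of the complex $2$-ball by a neat arithmetic group. The boundary is a disjoint union of elliptic curves of negative self-intersection. The adjoint variation has $F^b=\Omega^1_{\overline S}(\log B)$ [Mu].

Put $X=\mathbb P(F^b)$ and $L=\mathcal O(1)$, and let $D$ be the preimage of $B$, which is smooth. Along $B$, the bundle $F^b$ has weights $1$ and $2$. So the Hodge metric of $L$ has poles along all of $D$.

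On a boundary curve $C$, the residue sequence
$$0\to\Omega_C^1\to F^b|_C\to\mathcal O_C\to0$$
has a nonzero multiple of $C^2$ as its extension class. It is thus the nonsplit extension of $\mathcal O_C$ by itself. By [DPS, Example 1.7], the only positive curvature current of $\mathcal O(1)$ on $\mathbb P(F^b|_C)$ is integration over the distinguished section.

Every psh weight on $L$ therefore has poles along these sections. The weight of Theorem A is not identically $-\infty$ on $\mathbb P(F^b|_C)$, so its poles are exactly these sections. It has the smallest possible set of poles.

**Example 6.2 (crossings can force divisorial poles).** Let $X$ be a Hilbert modular surface of neat level, with its cusps resolved by simple normal crossing cycles of rational curves. Take the rank two variation defined by the first real embedding, and let $L=F^1$.

Near a cusp, $L$ is generated by $(\tau_1,1)$, where $\tau_1$ is the first coordinate on $\mathbb H^2$. The second coordinate of this vector is a flat functional, invariant under translations, that trivializes $L$. Going around the cycle multiplies it by $\epsilon^{\pm1}$, where $\epsilon$ is a real unit with $|\epsilon|\ne1$. The cusp is thus a null cycle of holonomy different from $1$.

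Suppose a psh weight is not identically $-\infty$ on one component of the cycle. Then it is flat there, hence finite at the nodes. Continuing around the cycle, it is flat on every component, which forces holonomy $1$. So every semipositive metric on $L$ has poles along the whole cycle.

Hence Theorem A does not extend across arbitrary crossings, and the hypothesis of Theorem B cannot be dropped.

**Example 6.3 (semiampleness fails).** On a compact irreducible quotient of $\mathbb H^2$, the Hodge line $L_1$ of the first factor satisfies $L_1^2=0$ and has positive degree on every curve. So it is not numerically semiample. Its exterior product with the Hodge line of a modular curve has a nonempty smooth polar divisor and is still not numerically semiample. Theorems A and B apply to it.

## References

- [BFMT] B. Bakker, S. Filipazzi, M. Mauri, J. Tsimerman, *Baily–Borel compactifications of period images and the b-semiampleness conjecture*, arXiv:2508.19215.
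- [Br] Y. Brunebarbe, *Semi-positivity from Higgs bundles*, arXiv:1707.08495.
- [CK] E. Cattani, A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).
- [CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).
- [De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).
- [DPS] J.-P. Demailly, T. Peternell, M. Schneider, *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. 3 (1994).
- [Di] A. Dimca, *Sheaves in Topology*, Springer, 2004.
- [FF] O. Fujino, T. Fujisawa, *On semipositivity theorems*, arXiv:1701.02039.
- [FT] O. Fujino, S. Takayama, *Metric nefness of direct image sheaves under weakly semi-stable Kähler morphisms*, arXiv:2611.10391.
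- [HLS] Z. Hu, K. Liu, Y. Shen, *Semiampleness of Hodge line bundles and b-semiampleness of the moduli part*, arXiv:2611.12744.
- [Ko] J. Kollár, *Subadditivity of the Kodaira dimension: fibers of general type*, Adv. Stud. Pure Math. 10 (1987).
- [Mu] D. Mumford, *Hirzebruch's proportionality theorem in the non-compact case*, Invent. Math. 42 (1977).
- [Ro] C. Robles, *Extension of Hodge norms at infinity*, arXiv:2302.04014.
- [Sc] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).
- [SS] C. Sabbah, C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.
- [SY] C. Schnell, R. Yang, *Hodge modules and singular Hermitian metrics*, arXiv:2003.09064.
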